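\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\mathbf e}
\newcommand{\Dh}{\Delta_{\rm h}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Backward non-uniqueness for the anisotropic Navier--Stokes equations]
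{On the failure of backward uniqueness for smooth solutions of the 3-D anisotropic Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional incompressible Navier--Stokes equations on the torus with only horizontal viscosity. Given any two smooth initial velocities with the same mean and any $T>0$, we construct one smooth force under which both solutions stay smooth and are at rest at time $T$. No such merging is possible for the Euler equations or for the classical Navier--Stokes equations. Injectivity of the data-to-solution map also fails for arbitrarily small data and forces. The main step is the small-time global null controllability of the linearized system, with the background flow as a bilinear control.
\end{abstract}
\maketitle

\noindent{\sl Keywords:} Anisotropic Navier--Stokes equations, backward uniqueness, finite-time extinction, bilinear control.

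\vskip0.2cm
\noindent{\sl AMS Subject Classification:} 35Q30, 76D03, 35A02, 93B05

\section{Introduction}

This paper concerns the injectivity of the data-to-solution map of the system
\begin{equation*}
(ANS)\quad\left\{\begin{array}{l}
\p_tu+u\cdot\nabla u-\Dh u=-\nabla p+f,\qquad (t,x)\in\R^+\times\T^3,\\[3pt]
\dive u=0,\\[3pt]
u|_{t=0}=u_0.
\end{array}\right.
\end{equation*}
Here $\T=\R/2\pi\Z$, $\Dh=\p_1^2+\p_2^2$, and $f$ is an external force. The system describes geophysical flows in which the vertical eddy viscosity is negligible, see \cite{CDGG}.

Forward in time, the theory of strong solutions is now close to the classical one. For the unforced problem in $\R^3$, Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} constructed solutions from data with more than half a vertical derivative in $L^2$, and Iftimie \cite{Ift} showed that they are unique. Paicu reached the critical space $\dot B^{0,\frac12}$ in \cite{Pa1} and treated the periodic problem in \cite{Pa2}. Recently Burq, Liu and Zhang \cite{BLZ} proved that the data-to-solution map is continuous in $\dot B^{0,\frac12}$.

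It is then natural to ask whether this map is one-to-one, that is, whether the state at time $T$ determines the past. For smooth solutions and an arbitrary smooth force, the answer is positive on both sides of $(ANS)$. For the Euler equations this follows from time reversibility. For the classical Navier--Stokes equations it follows from the theorem of Bardos and Tartar \cite{BT}. The question also matters for regularity theory: backward uniqueness for the linearized equations is a key ingredient in the proof by Escauriaza, Seregin and \v Sver\'ak \cite{ESS} that the critical norm $L^3$ cannot stay bounded at a singularity.

Neither argument applies to $(ANS)$. The system is irreversible, and the term $u^3\p_3$ is not of lower order with respect to $\Dh$. We show that the answer is negative, and that in fact no pair of data is protected from merging.

\begin{thm}\label{thm1}
Let $T>0$, and let $u_0,v_0\in C^\infty(\T^3)$ be divergence-free vector fields with the same mean. There exists $f\in C_c^\infty((0,T)\times\T^3)$ such that the solutions $u$ and $v$ of $(ANS)$ with this same force and with data $u_0$ and $v_0$ are smooth on $[0,\infty)\times\T^3$ and satisfy
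\[
u(t)=v(t)=0\qquad\text{for all }t\ge T.
\]
\end{thm}

The condition on the means is necessary, since the mean of $u-v$ is conserved. The force in Theorem \ref{thm1} may be large, but the loss of injectivity is not due to its size. For an integer $\lambda\geq1$, let
\begin{equation}\label{Slambda}
S_\lambda(x)=(\cos\lambda x_3,\ \sin\lambda x_3,\ 0).
\end{equation}
Every multiple of $S_\lambda$ is a steady solution of the unforced system.

\begin{thm}\label{thm2}
Let $T,\eps>0$ and $r\in\mathbb N$. There exist $\lambda\ge1$, $\delta>0$ and $f\in C_c^\infty((0,T)\times\T^3)$ such that the solutions $u^\pm$ of $(ANS)$ with data $\pm\delta S_\lambda$ are smooth, vanish for $t\ge T$, and satisfy
\[
\|f\|_{C^r}+\|u^+\|_{C^r}+\|u^-\|_{C^r}\le\eps .
\]
Moreover, $f$ and $u^\pm$ do not depend on $x_1$.
\end{thm}

This settles the question for every choice of three constant viscosities.

\begin{cor}\label{cor1}
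Replace $\Dh$ in $(ANS)$ by $\nu_1\p_1^2+\nu_2\p_2^2+\nu_3\p_3^2$, with $\nu_j\ge0$. The following are equivalent.
\begin{itemize}
\item[(1)] Two smooth solutions on $[0,T]$ which have the same smooth force and agree at time $T$ always agree on $[0,T]$.
\item[(2)] Either all the $\nu_j$ are positive, or all of them vanish.
\end{itemize}
\end{cor}

\begin{rmk}
We compare these results with earlier work and state their limits.
\begin{itemize}
\item[(1)] The classical counterexamples to unique continuation and backward uniqueness, due to Pli\'s \cite{Pl} and Miller \cite{Mi}, move a solution through infinitely many Fourier modes in finite time. They require leading coefficients which are not Lipschitz. Likewise, with full diffusion a passive scalar can vanish in finite time only if the flow is unbounded, see \cite{Ro1}. Here the viscosity is constant and all fields are $C^\infty$, also at the merging time. For positive results on degenerate operators of Kolmogorov type, where the drift is linear, see \cite{WZ,CXX}.

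\item[(2)] The closest construction that we know is that of Rowan \cite{Ro2}, who obtains superexponential decay of a fully diffusive passive scalar by exact transfers between Fourier modes. Section \ref{Sext} shares its pattern with that work: an approximate transfer is followed by a quadratic iteration on dyadic time intervals which removes the error. An iteration of this kind was used earlier in bilinear control by Alabau-Boussouira, Cannarsa and Urbani \cite{ACU}. What gives extinction in finite time here is that, without vertical viscosity, the transfers can be made faster and cheaper at the same time. Sections \ref{Szero} and \ref{Sloc} contain the separate argument needed to start from arbitrary data.

\item[(3)] Our proof uses both the force and the periodicity. It does not decide whether the flow is injective when $f=0$, or for finite energy solutions in $\R^3$. Nor does it decide whether the criterion of \cite{ESS} holds for $(ANS)$. It does show, by Theorem \ref{thmL} below, that the linearized system on $\T^3$ has no backward uniqueness theorem, even for a smooth and small background flow.
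\end{itemize}
\end{rmk}

\noindent\textbf{Notations.} The measure on $\T^3$ has total mass one. We write $\e_1,\e_2,\e_3$ for the canonical basis and $E_\zeta(x)=e^{i\zeta\cdot x}$ for $\zeta=(\zeta_{\rm h},\zeta_3)\in\Z^3$. The dot product is bilinear on $\C^3$. For integers $s\ge0$ we set $\|F\|_s^2=\sum_\zeta(1+|\zeta|^2)^s|\widehat F(\zeta)|^2$. The norms $C^r$ are taken in space and time. The Leray projector is $\PP$, and $\cV$ is the space of smooth, real, divergence-free fields with zero mean. We fix a function $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$.

\section{Ideas and structure of the proofs}\label{Sideas}

For divergence-free fields $b$ and $w$, let
\[
L_bw=\PP(b\cdot\nabla w+w\cdot\nabla b)=\PP\dive(b\otimes w+w\otimes b),
\]
and consider the linear system
\begin{equation}\label{L}
\p_tw-\Dh w+L_bw=0 .
\end{equation}
For smooth $b$ and smooth data it has a unique smooth solution, whose mean is conserved (Lemma \ref{lemA}). If $b$ and $w$ are real, then $b+w$ and $b-w$ both solve $(ANS)$ with the force
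\begin{equation}\label{force}
f=\p_tb-\Dh b+\PP(b\cdot\nabla b+w\cdot\nabla w).
\end{equation}
This device is familiar in the study of forward non-uniqueness, where it goes back to Golovkin \cite{Go}. It allows us to treat $b$ as a control.

\begin{defi}
A \emph{drift} on $(0,\tau)$ is a real divergence-free field $b\in C_c^\infty((0,\tau)\times\T^3)$. It \emph{steers $w_0$ to $w_1$ in time $\tau$} if the solution of \eqref{L} with $w(0)=w_0$ satisfies $w(\tau)=w_1$. The fields $w_0,w_1$ may be complex.
\end{defi}

Drifts can be concatenated. We shall prove the following.

\begin{thm}\label{thmL}
Every $w_0\in\cV$ can be steered to $0$ in any time $T>0$.
\end{thm}

The proof has three steps. The control acts through products with $w$, so the zeros of $w$ are an obstacle. We first remove them. A short wave of large amplitude is created where $w_0\neq0$, stretched across all heights, and then spread by the horizontal diffusion.

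\begin{prop}[Removal of the zeros]\label{propA}
Let $w_0\in\cV\setminus\{0\}$ and $\tau>0$. For every large enough integer $\lambda$, the field $w_0$ can be steered in a time less than $2\tau$ to some $w_1\in\cV$ such that $w_1\cdot S_\lambda>0$ on $\T^3$.
\end{prop}

Near a field without zeros, commutators of rapidly oscillating drifts produce an arbitrary stress at leading order. An iteration of Nash--Moser type makes this exact. It is important that the radius $\delta$ below does not shrink with the control time.

\begin{prop}[Local exact controllability]\label{propB}
Let $\bar w\in\cV$ vanish nowhere. There is $\delta>0$ with the following property. If $w_0,w_1\in\cV$ satisfy $\|w_j-\bar w\|_{30}<\delta$ for $j=0,1$, and if $0<\tau\le\delta$, then $w_0$ can be steered to $e^{\tau\Dh}w_1$ in time $\tau$.
\end{prop}

These two steps lead exactly to $S_\lambda$. To destroy $S_\lambda$ we use the following observation. On a wave of vertical frequency $\lambda$, a vertical drift of size $\lambda^{-1}$ acts as a potential of size one. It tilts the wave and raises its horizontal frequency. Before the tilted wave has decayed, we let it create a tiny wave with much larger vertical frequency and smaller horizontal frequency. The new wave decays more slowly and soon dominates, and it is then used to cancel the old one. The next tilt is both faster and cheaper. Throughout the paper,
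\begin{equation}\label{kn}
k_n=2^n,\qquad \lambda_n=2^{n^2}.
\end{equation}

\begin{prop}[Extinction]\label{propC}
Let $\tau,\eps>0$ and $r\in\mathbb N$. For every large enough $n$, the field $S_{\lambda_n}$ can be steered to $0$ in time $\tau$ by a drift $b$ which is independent of $x_1$ and satisfies $\|b\|_{C^r}\le\eps$.
\end{prop}

The three propositions are proved in Sections \ref{Szero}, \ref{Sloc} and \ref{Sext}. We first deduce the main results from them.

\begin{proof}[Proof of Theorem \ref{thmL}]
Assume $w_0\ne0$ and let $\tau=T/4$. Take $\lambda=\lambda_n$ so large that Propositions \ref{propA} and \ref{propC} apply, and let $w_1$ be given by the former. Every field on the segment $[w_1,S_\lambda]$ has a positive scalar product with $S_\lambda$ at each point, so it has no zero. Cover this segment by finitely many of the open $H^{30}$ balls given by Proposition \ref{propB}. Then choose points $z_0=w_1,z_1,\dots,z_M=S_\lambda$ on it such that $z_j$ and $z_{j+1}$ lie in a common ball $B_j$.

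For small $\tau'\le\tau/M$ we also have $e^{\tau'\Dh}z_j\in B_j$, and $\tau'$ is smaller than all the radii. Proposition \ref{propB} gives the chain
\[
z_0\ \to\ e^{\tau'\Dh}z_1\ \to\ e^{\tau'\Dh}z_2\ \to\ \cdots\ \to\ e^{\tau'\Dh}z_M=S_\lambda ,
\]
in which each arrow takes time $\tau'$. Finally, Proposition \ref{propC} steers $S_\lambda$ to $0$. The total time is less than $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The usual $H^s$ energy method for the Euler equations applies to $(ANS)$. It gives uniqueness of smooth solutions, and smooth unforced solutions $\tilde u,\tilde v$ with data $u_0,v_0$ on some interval $[0,t_0]$ with $t_0\le T/3$. On this interval let $b=\vartheta(t)(\tilde u+\tilde v)/2$, where $\vartheta$ is smooth, equal to $1$ near $0$ and equal to $0$ near $t_0$. Let $w$ solve \eqref{L} with $w(0)=(u_0-v_0)/2\in\cV$. For small $t$ we have $w=(\tilde u-\tilde v)/2$.

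Continue $b$ by a drift which steers $w(t_0)$ to $0$ in time $T/3$, and then by zero. The smooth fields $u=b+w$ and $v=b-w$ solve $(ANS)$ with the force \eqref{force}. This force vanishes for small $t$, and $u,v,f$ all vanish for $t\ge2T/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Proposition \ref{propC} with $\tau=T/2$ and with $\|b\|_{C^{r+3}}$ sufficiently small. Let $w$ be the corresponding solution of \eqref{L}, which does not depend on $x_1$. Take $u^\pm=b\pm\delta w$, and define $f$ by \eqref{force} with $\delta w$ in place of $w$. The stated bound holds when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $w$ be the difference of two smooth solutions. If all $\nu_j=0$, then $|\frac d{dt}\|w\|_0^2|\le C\|w\|_0^2$, which gives (1). If all $\nu_j>0$, then $\|\p_tw-\sum\nu_j\p_j^2w\|_0\le C\|w\|_1$. By \cite{BT}, a smooth solution of this inequality which vanishes at time $T$ vanishes on $[0,T]$.

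In the remaining cases we may permute the axes so that $\nu_2>0=\nu_3$. The solutions of Theorem \ref{thm2} do not depend on $x_1$. Hence $\nu_2u^\pm(\nu_2t,x)$ are two solutions with the force $\nu_2^2f(\nu_2t,x)$, and they contradict (1).
\end{proof}

\section{Removal of the zeros}\label{Szero}

In this section we prove Proposition \ref{propA}. For a smooth real divergence-free field $\beta(x)$, let $e^{-L_\beta}$ be the time-one map of $\p_\sigma F+L_\beta F=0$. By Lemma \ref{lemA}, the drift $d^{-1}\chi(t/d)\beta$ steers a smooth field $F$ in time $d$ to a field which tends to $e^{-L_\beta}F$ in every $H^s$ as $d\to0$.

We use the geometric optics of the linearized Euler equations, as in \cite{FV,LH}. Let $\Phi:\T^3\to\T$ be smooth with $\nabla\Phi\ne0$, and let $A$ be a smooth complex field with $A\cdot\nabla\Phi=0$. For integers $\lambda\ge1$, define the divergence-free field
\begin{equation}\label{packet}
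\{A,\Phi\}=\frac i\lambda\curl\Bigl(\frac{\nabla\Phi\times A}{|\nabla\Phi|^2}\,e^{i\lambda\Phi}\Bigr)=\bigl(A+\lambda^{-1}A'\bigr)e^{i\lambda\Phi},
\end{equation}
where $A'$ is smooth and independent of $\lambda$.

\begin{proof}[Proof of Proposition \ref{propA}]
\noindent$\bullet$ \emph{Choice of the phase.}
We claim that there are a ball $B$ and a smooth function $g(x_1,x_2)$ such that $\Phi_0=x_3+g$ satisfies
\begin{equation}\label{phase}
w_0\cdot\nabla\Phi_0\ne0\ \text{ on }B,\qquad \Phi_0(B)=\T .
\end{equation}
Suppose that $w_0^j(x^0)\ne0$ for some $j\in\{1,2\}$ and some $x^0$. Take a small ball $B$ around $x^0$, and $g=N\sin(x_j-x_j^0)$ with $N$ large. If instead $w_0^1=w_0^2=0$ identically, the same choice with $j=1$ works around a point where $w_0^3\ne0$. This proves the claim.

Let $\beta=g\e_3$. By \eqref{phase}, the image $B'$ of $B$ under the time-one flow of $\beta$ meets every horizontal torus $\{x_3={\rm const}\}$. By compactness, there is $m\in C_c^\infty(B')$ with $m\ge0$ which vanishes identically on none of these tori. Hence $e^{\tau\Dh}m$ has a positive lower bound. We fix $K$ such that
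\begin{equation}\label{K}
K\,e^{\tau\Dh}m\ge\|e^{-L_\beta}w_0\|_{L^\infty}+2\qquad\text{on }\T^3 .
\end{equation}
The constants below may depend on all these choices, but not on $\lambda$.

\smallskip
\noindent$\bullet$ \emph{Stretching a wave packet.}
Set $\Phi_\sigma=x_3+(1-\sigma)g$ and $\mathcal D=\p_\sigma+g\p_3$. Then $\mathcal D\Phi_\sigma=0$ and $\mathcal D\nabla\Phi_\sigma=-\nabla g$. Let $A_\sigma$ solve
\[
\mathcal DA_\sigma=(A_\sigma\cdot\nabla g)\Bigl(\frac{2\nabla\Phi_\sigma}{|\nabla\Phi_\sigma|^2}-\e_3\Bigr),\qquad A_1=m\,(\e_1-i\e_2).
\]
This is a linear ordinary differential equation along the flow of $\beta$, so $A_0\in C_c^\infty(B)$. Since $\p_3\Phi_\sigma=1$, we have $\mathcal D(A_\sigma\cdot\nabla\Phi_\sigma)=0$, and therefore $A_\sigma\cdot\nabla\Phi_\sigma=0$. For $G_\sigma=\{A_\sigma,\Phi_\sigma\}$ and $q=2(A_\sigma\cdot\nabla g)/|\nabla\Phi_\sigma|^2$, formula \eqref{packet} gives, in $L^2$,
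\[
(\p_\sigma+L_\beta)G_\sigma=\PP\bigl(q\,e^{i\lambda\Phi_\sigma}\nabla\Phi_\sigma\bigr)+O(\lambda^{-1})=O(\lambda^{-1}).
\]
The last equality holds because $\PP\nabla(qe^{i\lambda\Phi_\sigma})=0$. Lemma \ref{lemA} with $s=0$ yields
\begin{equation}\label{stretch}
\|e^{-L_\beta}\re G_0-mS_\lambda\|_0\le C\lambda^{-1}.
\end{equation}

\noindent$\bullet$ \emph{Creating the wave packet.}
Thanks to \eqref{phase} we may define
\[
\beta'=\frac K\lambda\re\Bigl\{\frac{iA_0}{w_0\cdot\nabla\Phi_0},\Phi_0\Bigr\},\qquad F_\sigma=w_0+\sigma K\re G_0 .
\]
We have $\|\nabla^j\beta'\|_{L^\infty}\le C_j\lambda^{j-1}$ and $w_0\cdot\nabla\beta'=-K\re G_0+O(\lambda^{-1})$. The leading amplitudes of $\beta'$ and $G_0$ are orthogonal to $\nabla\Phi_0$. Hence $\beta'\cdot\nabla G_0$ and $G_0\cdot\nabla\beta'$ are $O(\lambda^{-1})$, and so is $\beta'\cdot\nabla w_0$. It follows that $(\p_\sigma+L_{\beta'})F_\sigma=O(\lambda^{-1})$ in $L^2$. We apply Lemma \ref{lemA} with $\mu=\lambda$, $\eta=1$ and $s=0,2$, and use \eqref{stretch}, to obtain
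\begin{equation}\label{twopulses}
e^{-L_\beta}e^{-L_{\beta'}}w_0=e^{-L_\beta}w_0+KmS_\lambda+\varrho,\qquad\|\varrho\|_0\le C\lambda^{-1},\quad\|\varrho\|_2\le C\lambda^2 .
\end{equation}

\noindent$\bullet$ \emph{Conclusion.}
Splitting the Fourier series at $|\zeta_3|=\lambda^{3/2}$, we find
\[
\|e^{\tau\Dh}\varrho\|_{L^\infty}\le C\bigl(\lambda^{3/4}\|\varrho\|_0+\lambda^{-9/4}\|\varrho\|_2\bigr)\le C\lambda^{-1/4}.
\]
Moreover $e^{\tau\Dh}(mS_\lambda)=(e^{\tau\Dh}m)S_\lambda$ and $|S_\lambda|=1$. For large $\lambda$, \eqref{K} and \eqref{twopulses} therefore give
\[
S_\lambda\cdot e^{\tau\Dh}e^{-L_\beta}e^{-L_{\beta'}}w_0\ge1\qquad\text{on }\T^3.
\]
Fix such a $\lambda$. Apply the drift $d^{-1}\chi(t/d)\beta'$, then the drift $d^{-1}\chi(t/d)\beta$, and then no drift for a time $\tau$. If $d$ is small enough, the final state has the required property.
\end{proof}

\section{Exact controllability near a field without zeros}\label{Sloc}

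In this section we prove Proposition \ref{propB}. A small-scale flow can exert on a large-scale field $W$ a stress which is linear in $W$. This is the anisotropic kinetic alpha effect of Frisch, She and Sulem \cite{FSS}. We prescribe this stress by a decomposition into rank-one tensors, in the manner of convex integration \cite{Na,DS}.

\begin{lem}\label{lemgeo}
There are vectors $a_\nu,\xi_\nu\in\Z^3$, $1\le\nu\le N_0$, with $a_\nu\cdot\xi_\nu=0$ and $(\xi_\nu)_{\rm h}\ne0$, and linear forms $\ell_\nu(e)$ on real symmetric matrices, smooth in $e\in\R^3\setminus\{0\}$, such that
\[
R=\sum_\nu\ell_\nu(e)[R]\,(e\cdot\xi_\nu)\,a_\nu\otimes a_\nu\qquad\text{for all symmetric }R\text{ and all }e\neq0.
\]
\end{lem}

\begin{proof}
Fix $e\ne0$. The matrices $a\otimes a$, with $a\in\Z^3$ not parallel to $e$, span the symmetric matrices, because the directions of these vectors are dense. For each such $a$, the lattice $\{\xi\in\Z^3:a\cdot\xi=0\}$ has rank two. It is not covered by two lines, so it contains a vector $\xi$ with $e\cdot\xi\ne0$ and $\xi_{\rm h}\ne0$.

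Spanning is an open condition in $e$. By compactness of the sphere, one finite family therefore makes the map $T_e:(\alpha_\nu)\mapsto\sum\alpha_\nu(e\cdot\xi_\nu)a_\nu\otimes a_\nu$ onto for every $e\ne0$. We take $(\ell_\nu(e))_\nu=T_e^*(T_eT_e^*)^{-1}$.
\end{proof}

Let $J=8N_0$, and let $\Pi_\Lambda$ be the projection onto the frequencies $|\zeta|\le\Lambda$. The next lemma is one step of the iteration.

\begin{lem}\label{lemstep}
Let $W,\rho\in\cV$ with $|W|\ge c_*>0$, and put $r=\|\rho\|_0$. Let $\Lambda,\mu$ be integers and $d$ a real number such that
\[
1\le\Lambda\le\mu/8,\qquad0<r\le\mu^{-14},\qquad0<d\le\mu^{-7}.
\]
Then there is a drift $b$ with
\begin{equation}\label{bstep}
\|b\|_{C^j}\le C_j\,d^{-j-1}\mu^{j+1}\sqrt r\qquad(j\ge0)
\end{equation}
which steers $W+\rho$ in time $Jd$ to $e^{Jd\Dh}W+\rho^\flat+\rho^\sharp$, where for all $s,N\ge0$
\begin{gather}
\|\rho^\flat\|_s\le\Bigl(1+\frac{C_s}\mu\Bigr)\|(1-\Pi_\Lambda)\rho\|_s+C_s\frac\Lambda\mu\|\rho\|_s+C_s\mu^{s-1}r,\label{flat}\\
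\|\rho^\sharp\|_s\le C_s\,d\,\mu^s,\qquad\|\mathbf 1_{|D_{\rm h}|\le\mu/2}\,\rho^\sharp\|_s\le C_{s,N}\,\mu^{-N}.\label{sharp}
\end{gather}
The constants depend only on their indices, on $c_*$ and on bounds for Sobolev norms of $W$. For $C_s$, a bound for $\|W\|_{s+10}$ suffices.
\end{lem}

\begin{proof}
Let $R=\nabla\Delta^{-1}\Pi_\Lambda\rho+(\nabla\Delta^{-1}\Pi_\Lambda\rho)^{\mathsf T}$, so that $\dive R=\Pi_\Lambda\rho$. Define
\[
\alpha_\nu=\ell_\nu(W)[R],\qquad b_\nu=a_\nu E_{\mu\xi_\nu},\qquad c_\nu=\PP(\alpha_\nu b_\nu).
\]
Then $\|\alpha_\nu\|_s\le C_s\|R\|_s$ and $\|c_\nu\|_s\le C_s\mu^sr$.

\smallskip
\noindent$\bullet$ \emph{The commutator.}
We claim that the field $Q=\frac1{4\mu}\sum_\nu\im\bigl([L_{c_\nu},L_{\bar b_\nu}]W\bigr)$ satisfies
\begin{equation}\label{Q}
\|Q+\Pi_\Lambda\rho\|_s\le C_s\frac\Lambda\mu\|\rho\|_s .
\end{equation}
Drop the index $\nu$ and put $\zeta=\mu\xi$. Since $a\cdot\zeta=0$, we have $|a\cdot(\zeta+\theta)|/|\zeta+\theta|\le C\min(1,|\theta|/\mu)$ for $\theta\neq-\zeta$. Hence
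\[
c=(\alpha a+z_1)E_\zeta,\qquad\mu\|z_1\|_s+\|z_1\|_{s+1}\le C\|\alpha\|_{s+1}.
\]
If $g$ is divergence-free, so is $W\cdot\nabla g-g\cdot\nabla W$. Thus $L_gW=W\cdot\nabla g+(2\PP-1)(g\cdot\nabla W)$. The operators $E_{\mp\zeta}\PP E_{\pm\zeta}$ are Fourier multipliers of norm one, and we obtain
\begin{align*}
L_{\bar b}W&=\bigl(-i\mu(W\cdot\xi)a+z_2\bigr)E_{-\zeta},&\|z_2\|_s&\le C_s,\\
L_cW&=\bigl(i\mu(W\cdot\xi)\alpha a+z_3\bigr)E_\zeta,&\|z_3\|_s&\le C_s\|\alpha\|_{s+1}.
\end{align*}
We now apply $L_c$ to the first field and $L_{\bar b}$ to the second, in divergence form. The exponentials cancel, so that
\[
[L_c,L_{\bar b}]W=\PP\dive\bigl(-4i\mu\,\alpha\,(W\cdot\xi)\,a\otimes a+z_4\bigr),\qquad\|z_4\|_s\le C_s\|\alpha\|_{s+1}.
\]
By Lemma \ref{lemgeo}, the main terms contribute $-\PP\dive R=-\Pi_\Lambda\rho$ to $Q$. The remainder is bounded in $H^s$ by $C_s\mu^{-1}\|R\|_{s+2}\le C_s\mu^{-1}\Lambda\|\rho\|_s$. This proves \eqref{Q}.

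\smallskip
\noindent$\bullet$ \emph{The drift.}
For each $\nu$, consider the two pairs
\[
(p,q)=\Bigl(\sqrt r\re b_\nu,\ \frac{\im c_\nu}{4\mu\sqrt r}\Bigr)\quad\text{and}\quad(p,q)=\Bigl(\sqrt r\im b_\nu,\ -\frac{\re c_\nu}{4\mu\sqrt r}\Bigr).
\]
The sum of $[L_q,L_p]W$ over all these pairs is $Q$. To each pair we attach the block $p,q,-p,-q$. Listing the blocks one after another gives fields $\beta_1,\dots,\beta_J$. Set
\[
\beta(\sigma)=\sum_{j=1}^J\chi(\sigma-j+1)\beta_j,\qquad b(t)=d^{-1}\beta(t/d),\qquad\eta=\mu^2\sqrt r\le\mu^{-5}.
\]
By Sobolev embedding, $\|\nabla^j\beta\|_{L^\infty}\le C_j\eta\mu^{j-1}$ for all $j\geq0$, and \eqref{bstep} follows. In the variable $\sigma=t/d$, equation \eqref{L} becomes $\p_\sigma w-d\Dh w+L_\beta w=0$. Let $U$ be its propagator from $0$ to $J$.

\smallskip
\noindent$\bullet$ \emph{Expansion of the solution.}
Write $F=\cO(\eps)$ if $\|F\|_s\le C_s\eps\mu^s$ for all $s$, uniformly in $\sigma\in[0,J]$. If $F=\cO(\eps)$, then $L_\beta F=\cO(\eta\eps)$ and $(e^{d\sigma\Dh}-1)F=\cO(d\mu^2\eps)$. By Lemma \ref{lemA}, a solution with zero data and with source $\cO(\eps)$ is $\cO(\eps)$. Define
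\[
W^0(\sigma)=e^{d\sigma\Dh}W,\qquad W^{j+1}(\sigma)=-\int_0^\sigma e^{d(\sigma-\sigma')\Dh}L_{\beta(\sigma')}W^j(\sigma')\,d\sigma' .
\]
Then $W^j=\cO(\eta^j)$, and
\[
UW=(W^0+W^1+W^2)(J)+\cO(\eta^3),\qquad U\Pi_\Lambda\rho=\Pi_\Lambda\rho+\cO\bigl((\eta+d\mu^2)r\bigr).
\]
For $d=0$ we would have $W^1(J)=0$ and
\[
W^2(J)=\sum_{i<j}L_{\beta_j}L_{\beta_i}W+\frac12\sum_jL_{\beta_j}^2W=Q .
\]
Indeed, each block has zero sum, so different blocks do not interact, and the block $p,q,-p,-q$ contributes $[L_q,L_p]W$. Restoring the heat semigroups, we get $W^1(J)=\cO(d\mu^2\eta)$ and $W^2(J)=Q+\cO(d\mu^2\eta^2)$.

By our assumptions, $\eta^3$, $d\mu^2\eta^2$, $\eta r$ and $d\mu^2r$ are all at most $r/\mu$. Hence $U(W+\rho)$ has the announced form, with
\[
\rho^\sharp=W^1(J),\qquad\rho^\flat=U(1-\Pi_\Lambda)\rho+(Q+\Pi_\Lambda\rho)+\cO(r/\mu).
\]
Estimate \eqref{flat} follows from \eqref{Q} and Lemma \ref{lemA}. The first bound in \eqref{sharp} has just been shown. For the second, replace $W$ and the functions $\ell_\nu(W)$ in the formula for $W^1(J)$ by their images under $\Pi_{\mu/8}$. As these functions are smooth, the change is at most $C_{s,N}\mu^{-N}$ in $H^s$. The new field has its spectrum within distance $3\mu/8$ of the points $\pm\mu\xi_\nu$, and hence in $\{|\zeta_{\rm h}|\ge5\mu/8\}$.
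\end{proof}

\begin{proof}[Proof of Proposition \ref{propB}]
Let $c_*=\frac12\min|\bar w|$. If $\delta$ is small, the fields $W(t)=e^{t\Dh}w_1$ satisfy $|W(t)|\ge c_*$ and $\|W(t)\|_{30}\le\|\bar w\|_{30}+1$ for $0\le t\le\tau$. For these fields, the constants $C_0$ and $C_{20}$ of Lemma \ref{lemstep} thus depend only on $\bar w$. With $n_0\ge20$ and $d_*\in(0,1]$ to be chosen, set
\[
\Lambda_n=2^n,\qquad\mu_n=n2^n,\qquad d_n=d_*\mu_n^{-7},\qquad t_{n_0}=0,\qquad t_{n+1}=t_n+Jd_n+2^{-n}\tau .
\]
For small $d_*$, the times $t_n$ increase to some $t_\infty<\tau$.

Let $\rho_n=w(t_n)-W(t_n)$ and $r_n=\|\rho_n\|_0$, so that $\rho_{n_0}=w_0-w_1$. If some $r_n$ vanishes, we take $b=0$ from then on and the proof is over. As long as $0<r_n\le\mu_n^{-14}$, we apply Lemma \ref{lemstep} with $(W(t_n),\rho_n,\Lambda_n,\mu_n,d_n)$, and then no drift until $t_{n+1}$. This gives $\rho_{n+1}=e^{2^{-n}\tau\Dh}(\rho^\flat+\rho^\sharp)$.

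The waiting time damps the frequencies $|\zeta_{\rm h}|>\mu_n/2$ at least by the factor $e^{-\tau\mu_n/4}$. By \eqref{sharp}, the $H^s$ norm of $e^{2^{-n}\tau\Dh}\rho^\sharp$ is therefore $O(\mu_n^{-N})$ for every $N$. It is also at most $C_sd_*\mu_n^s$. Taking the geometric mean,
\[
\|e^{2^{-n}\tau\Dh}\rho^\sharp\|_s\le\eps_n:=K_{s,N}\sqrt{d_*}\,\mu_n^{-N},
\]
where $K_{s,N}$ depends on $w_1$ and $\tau$, but not on $n$ or $d_*$.

Fix $s\geq1$ and put $y_n=\Lambda_n^{-s}\|\rho_n\|_s$. Then $\|(1-\Pi_{\Lambda_n})\rho_n\|_0\le y_n$. Using \eqref{flat} at the levels $0$ and $s$, we find
\begin{align*}
r_{n+1}&\le(1+C_0/n)\,y_n+(2C_0/n)\,r_n+\eps_n,\\
2^sy_{n+1}&\le(1+2C_s/n)\,y_n+C_sn^s\mu_n^{-1}r_n+\eps_n .
\end{align*}
So $Z_n=r_n+2^sy_n$ satisfies
\begin{equation}\label{Z}
Z_{n+1}\le\bigl(2^{1-s}+C_s'/n\bigr)Z_n+2\eps_n,
\end{equation}
where $C'_s$ depends only on $s$, $C_0$ and $C_s$.

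First take $s=20$ and $N=14$. Choose $n_0$ such that $C'_{20}/n_0\le2^{-19}$, and then decrease $\delta$ so that $4\delta\le\mu_{n_0}^{-14}$. These choices depend only on $\bar w$, and they ensure $Z_{n_0}\le\mu_{n_0}^{-14}$. Since $(\mu_{n+1}/\mu_n)^{14}\le(2.1)^{14}<2^{15}$, the bound $Z_n\le\mu_n^{-14}$ implies
\[
Z_{n+1}\le\tfrac18\mu_{n+1}^{-14}+2\eps_n\le\mu_{n+1}^{-14},
\]
provided that $d_*$ is small. We fix such a $d_*$. The iteration then continues for all $n$.

Now use \eqref{Z} with an arbitrary $s\ge4$ and $N=s$. It shows that $r_n=O(2^{(3-s)n})$. Thus $r_n$ decays faster than every negative power of $\mu_n$. By \eqref{bstep}, all derivatives of $b$ tend to zero uniformly as $t\to t_\infty$, so that its extension by zero is a drift on $(0,\tau)$. The solution $w$ is therefore smooth on $[0,\tau]$, and $w(t_\infty)=W(t_\infty)$. Hence $w(\tau)=W(\tau)$.
\end{proof}

\section{Extinction in finite time}\label{Sext}

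In this section we prove Proposition \ref{propC}. The solutions are complex and the drifts are real. All frequencies lie in the plane $\zeta_1=0$, and we write $\zeta^\perp=(0,-\zeta_3,\zeta_2)$. For $\kappa\ne0$ and $\omega\in\C$ we define the plane wave
\[
W_{\kappa,\omega}=v_{\kappa,\omega}E_\kappa,\qquad v_{\kappa,\omega}=\omega\,\e_1+i\,\kappa^\perp/|\kappa| .
\]
In particular $\re W_{\lambda\e_3,1}=S_\lambda$.

We call a pair of integer vectors $\kappa=(0,k,\lambda)$, $\xi=(0,m,\mu)$ \emph{admissible} if
\[
k\ge1,\qquad\tfrac18\le|m|/k\le3,\qquad D:=\xi^\perp\cdot\kappa\ne0,\qquad|l\xi|\ne|\kappa|\ \text{ for all }l\in\Z .
\]
For such a pair we set
\begin{equation}\label{A}
A=\frac{|\xi|(|\xi|+|\kappa|)}{|D|}\Bigl(1+\sup_{l\ne0}\frac{Q_l}{l^2}\Bigr)\ge1,\qquad Q_l=\frac{|\kappa|\,|\kappa+l\xi|}{\bigl||\kappa|^2-l^2|\xi|^2\bigr|}.
\end{equation}
Let $\cH$ be the space of divergence-free $L^2$ fields with spectrum in $\kappa+\Z\xi$. We use drifts of the form
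\begin{equation}\label{shear}
b=\sum_{l\ne0}a_l(t)E_{l\xi},\qquad a_l\cdot\xi=0,\qquad a_{-l}=\bar a_l .
\end{equation}
For $w\in\cH$ we have $b\cdot\nabla w=i(b\cdot\kappa)w$. Hence $L_b$ is bounded on $\cH$, with
\begin{equation}\label{Lb}
\|L_b\|_{\cH\to\cH}\le\sum_l|l|\,|a_l|_*,\qquad\text{where }|a|_*=|a\cdot\kappa|+|\xi||a| .
\end{equation}
If $v\cdot\kappa=0$ and $a\cdot\xi=0$, then $L_{aE_{l\xi}}(vE_\kappa)=i(M_la)E_{\kappa+l\xi}$. Here $M_la$ is the projection of $(a\cdot\kappa)v+l(v\cdot\xi)a$ onto the plane orthogonal to $\kappa+l\xi$.

\begin{lem}\label{lemM}
Let $(\kappa,\xi)$ be admissible, $|\omega|\le2$, $v\cdot\kappa=0$ and $|v-v_{\kappa,\omega}|\le\frac12$. For $l\ne0$, the map $M_l$ is a bijection between the complex planes orthogonal to $\xi$ and to $\kappa+l\xi$, and
\[
|M_l^{-1}g|_*\le CAl^2|g| .
\]
\end{lem}

\begin{proof}
Write $v=v_1\e_1+v_\perp\kappa^\perp/|\kappa|$, so that $|v_1|\le3$ and $|v_\perp|\ge\frac12$. Write $a=a^1\e_1+y\,\xi^\perp/D$, so that $y=a\cdot\kappa$. We have $v\cdot\xi=-v_\perp D/|\kappa|$. The components of $g=M_la$ along $\e_1$ and $(\kappa+l\xi)^\perp/|\kappa+l\xi|$ are therefore
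\[
g_1=v_1y-\frac{l\,v_\perp D}{|\kappa|}\,a^1,\qquad g_\perp=v_\perp\frac{|\kappa|^2-l^2|\xi|^2}{|\kappa|\,|\kappa+l\xi|}\,y .
\]
This triangular system is invertible. It gives $|y|\le2Q_l|g|$ and $|a^1|\le2|\kappa|(|g|+3|y|)/|D|$, whence the bound.
\end{proof}

The next lemma removes exactly a small error from a plane wave.

\begin{lem}\label{lemclean}
There is an absolute constant $c_0>0$ with the following property. Let $(\kappa,\xi)$ be admissible, let $|\omega|\le2$, and let $\rho\in\cH$ be smooth with $\|\rho\|_0\le c_0A^{-2}$. Then a drift of the form \eqref{shear} steers $W_{\kappa,\omega}+\rho$ in time $2k^{-2}$ to a nonzero multiple of some $W_{\kappa,\omega'}$, and
\[
|\omega'-\omega|\le C\|\rho\|_0,\qquad\|b\|_{C^r}\le C_r|\xi|^{2r+2}A\|\rho\|_0\quad(r\ge0).
\]
\end{lem}

\begin{proof}
Use the time $\sigma=k^2t$, and replace $w$ by $e^\sigma w$ and $b$ by $k^{-2}b$. Then \eqref{L} reads $\p_\sigma w+\Gamma w+L_bw=0$, where $\Gamma$ multiplies the coefficient of $E_{\kappa+l\xi}$ by $\gamma_l=(1+lm/k)^2-1$. We have
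\begin{equation}\label{gamma}
\gamma_0=0,\qquad\gamma_l\ge\max\bigl(-1,\ l^2/128-2\bigr),\qquad|\gamma_l-\gamma_{-l}|\ge\tfrac12\quad(l\ne0).
\end{equation}

\noindent$\bullet$ \emph{One step of duration $d\le1$.}
Start from $vE_\kappa+\rho$, where $v$ is as in Lemma \ref{lemM} and $\rho=\sum_{l\ne0}\rho_lE_{\kappa+l\xi}$. Let $\varrho$ solve the linearized problem
\[
\p_\sigma\varrho+\Gamma\varrho=-L_b(vE_\kappa),\qquad\varrho(0)=\rho .
\]
Put $y_l=-iM_l^{-1}\rho_l$. Since $a_{-l}=\bar a_l$, the condition $\varrho(d)=0$ means that
\[
\int_0^de^{\gamma_l\sigma}a_l\,d\sigma=y_l\quad\text{and}\quad\int_0^de^{\gamma_{-l}\sigma}a_l\,d\sigma=\overline{y_{-l}}\qquad\text{for all }l\ge1 .
\]
We look for $a_l=p_l\chi_d(\sigma-d/3)+q_l\chi_d(\sigma-2d/3)$, with $\chi_d(\sigma)=\frac3d\chi(\frac{3\sigma}d)$. Since $\int e^{\gamma_{\pm l}\sigma}\chi_d\,d\sigma\ge e^{-1}$, the two conditions take the form
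\[
p_l+X_\pm q_l=z_\pm,\qquad X_\pm=e^{\gamma_{\pm l}d/3},\qquad|z_\pm|_*\le CAl^2e^{-cl^2d}\|\rho\|_0 .
\]
By \eqref{gamma}, $|X_+-X_-|\ge cd\max(1,X_+,X_-)$. So there is a solution, and
\begin{equation}\label{pq}
|p_l|_*+|q_l|_*\le Cd^{-1}Al^2e^{-cl^2d}\|\rho\|_0 .
\end{equation}
By \eqref{Lb}, $\int_0^d\|L_b\|_{\cH\to\cH}\,d\sigma\le\eta:=CAd^{-3}\|\rho\|_0$, and hence $\|\varrho(\sigma)\|_0\le C\eta$. The difference $z=w-vE_\kappa-\varrho$ solves $\p_\sigma z+\Gamma z+L_bz=-L_b\varrho$ with zero data. If $\eta\le1$, Gronwall's lemma gives
\begin{equation}\label{quad}
\|w(d)-vE_\kappa\|_0\le C\eta^2=C_1A^2d^{-6}\|\rho\|_0^2 .
\end{equation}

\noindent$\bullet$ \emph{Iteration.}
Perform this step with $d=2^{-j}$ for $j=1,2,\dots$. Before each step, absorb into $v$ the coefficient of $E_\kappa$ in the current error. Let $r_j$ be the norm of the error before this absorption, so that $r_1=\|\rho\|_0$. By \eqref{quad}, the numbers $x_j=64C_1A^22^{6j}r_j$ satisfy $x_{j+1}\le x_j^2$. If $c_0$ is small, then $x_1\le\frac12$, and by induction
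\[
r_j\le2^{6-6j}\,2^{1-2^{j-1}}\|\rho\|_0 .
\]
This bound also keeps $\eta\le1$ and $|v-v_{\kappa,\omega}|\le\sum_jr_j\le2\|\rho\|_0\le\frac12$ at every step.

By \eqref{pq}, the $C^r$ norm of the $j$-th drift in the original variables is at most $C_r|\xi|^{2r+2}A\,2^{C_rj}r_j$, since $k\le8|\xi|$. This tends to zero as $j\to\infty$. Hence $b$, extended by zero for $\sigma\ge1$, is a drift satisfying the stated bound. At $\sigma=1$ the solution equals $v'E_\kappa$, with $v'\cdot\kappa=0$ and $|v'-v_{\kappa,\omega}|\le2\|\rho\|_0$. This is a nonzero multiple of some $W_{\kappa,\omega'}$ with $|\omega'-\omega|\le C\|\rho\|_0$, and it remains so afterwards.
\end{proof}

The tilting of a wave with large vertical frequency is governed by the scalar equation
\begin{equation}\label{scalar}
\p_\sigma\phi-\p_y^2\phi+iV(\sigma,y)\phi=0,\qquad y\in\T .
\end{equation}

\begin{lem}\label{lemscalar}
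For $j\in\{0,1\}$, there is a real $V\in C_c^\infty((0,2)\times\T)$ such that the solution of \eqref{scalar} with $\phi(0)=e^{ijy}$ satisfies $\phi(2)=c_je^{8iy}$ with $c_j\ne0$.
\end{lem}

\begin{proof}
The proof of Lemma \ref{lemclean} applies to \eqref{scalar} near $e^{8iy}$, with $V=\sum a_le^{ily}$ in place of $b$. One takes $k=8$, $m=1$, $M_l={\rm Id}$, $|a|_*=|a|$ and $A=1$. So every smooth function close enough to $e^{8iy}$ in $L^2(\T)$ can be brought to a nonzero multiple of $e^{8iy}$ in time $1/32$.

Choose a smooth periodic real function $\psi$ which equals $(8-j)y$ on $[0,2\pi]$ outside a set of small measure. Then $e^{i\psi}e^{ijy}$ is as close to $e^{8iy}$ in $L^2$ as we wish. With $V=-d^{-1}\chi(\sigma/d)\psi(y)$ on $(0,d)$, we have $\phi(d)\to e^{i\psi}e^{ijy}$ in $L^2$ as $d\to0$. It remains to concatenate the two controls.
\end{proof}

These two potentials are fixed from now on. We use them at all scales.

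\begin{lem}[Tilting]\label{lemtilt}
Let $j\in\{0,1\}$ and $|\omega|\le2$. Let $k$ and $\lambda/k$ be positive integers, with $\lambda/k$ larger than an absolute constant. Then $W_{(0,jk,\lambda),\omega}$ can be steered in time $3k^{-2}$ to a nonzero multiple of some $W_{(0,8k,\lambda),\omega'}$, with
\[
|\omega'-\omega|\le Ck/\lambda,\qquad\|b\|_{C^r}\le C_rk^{2r+3}/\lambda .
\]
\end{lem}

\begin{proof}
Let $\eps=k/\lambda$. Evaluate the functions $V$ and $\phi$ of Lemma \ref{lemscalar} at $(\sigma,y)=(k^2t,kx_2)$, and set
\[
b=k\eps V\e_3,\qquad\tilde w=\bigl(\phi\,(\omega\e_1-i\e_2)+\eps\,\p_y\phi\,\e_3\bigr)e^{i\lambda x_3}.
\]
Both fields are divergence-free, and $b\cdot\nabla\tilde w=ik^2V\tilde w$. From \eqref{scalar} and its derivative in $y$, we compute
\[
\p_t\tilde w-\Dh\tilde w+b\cdot\nabla\tilde w+\tilde w\cdot\nabla b=-2ik^2\eps\,\phi\,\p_yV\,e^{i\lambda x_3}\e_3 .
\]
Moreover $\|\nabla b\|_{L^\infty}\le Ck^2\eps$ and $\|\tilde w(0)-W_{(0,jk,\lambda),\omega}\|_0\le C\eps$. By the $L^2$ energy estimate, the exact solution satisfies $\|w-\tilde w\|_0\le C\eps$ on $[0,2k^{-2}]$. With $\kappa=(0,8k,\lambda)$ and $\xi=(0,k,0)$, this gives
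\[
w(2k^{-2})=c_j(W_{\kappa,\omega}+\rho),\qquad\rho\in\cH,\quad\|\rho\|_0\le C\eps .
\]

If $\lambda/k\ge32$, the integer $|\kappa|^2/k^2=64+(\lambda/k)^2$ is not a square. Thus $\bigl||\kappa|^2-l^2k^2\bigr|\ge k^2$ for all $l$. Since $|D|=k\lambda$, the pair $(\kappa,\xi)$ is admissible. We have $Q_l\le2$ if $|l|k\le|\kappa|/2$, and $Q_l\le6l^2$ otherwise. So $A$ is bounded by an absolute constant, and Lemma \ref{lemclean} completes the proof.
\end{proof}

\begin{lem}[Raising the vertical frequency]\label{lemraise}
Let $|\omega|\le2$ and let $n$ be larger than an absolute constant. Then $W_{(0,8k_n,\lambda_n),\omega}$ can be steered in time $2^{1-n}$ to a nonzero multiple of some $W_{(0,k_{n+1},\lambda_{n+1}),\omega'}$, with
\[
|\omega'-\omega|+\|b\|_{C^r}\le C_r\lambda_{n+1}^{2r+14}e^{-2^n}.
\]
\end{lem}

\begin{proof}
Let $\kappa=(0,8k_n,\lambda_n)$, $\kappa'=(0,2k_n,\lambda_{n+1})$, $\xi=\kappa'-\kappa$ and $\delta=e^{-2^n}$. For large $n$,
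\[
|\kappa|<|\xi|<|\kappa'|<2|\xi|,\qquad\xi^\perp\cdot\kappa=\xi^\perp\cdot\kappa'=2k_n\lambda_n-8k_n\lambda_{n+1}\neq0.
\]
As $\xi_2=-6k_n$, both $(\kappa,\xi)$ and $(\kappa',\xi)$ are admissible, and they have the same space $\cH$. The denominators in \eqref{A} are nonzero integers, so both constants $A$ are at most $A_n=C\lambda_{n+1}^4$.

First apply the drift $b=k_n^2\chi(k_n^2t)(aE_\xi+\bar aE_{-\xi})$ on $(0,k_n^{-2})$. In Duhamel's expansion of $w(k_n^{-2})$, the first-order term has the coefficient $-icM_1a$ at the frequency $\kappa'$, where
\[
c=\int_0^1e^{-4(1-\sigma)}\chi(\sigma)e^{-64\sigma}\,d\sigma>0 .
\]
By Lemma \ref{lemM} we can choose $a$, with $|a|_*\le CA_n\delta$, so that this coefficient is $\delta v_{\kappa',\omega}$. By \eqref{Lb}, the sum of the higher-order terms has norm at most $CA_n^2\delta^2$, and $\|w(k_n^{-2})\|_0\le C$.

Next apply no drift for a time $2^{-n}$. The horizontal frequency of $\kappa+l\xi$ is $(8-6l)k_n$. Its modulus is $2k_n$ for $l=1$ and at least $4k_n$ for every other $l$. Relative to the mode $\kappa'$, all other modes are thus damped at least by the factor $\exp(-12k_n^22^{-n})=\delta^{12}$. The solution is now a nonzero multiple of $W_{\kappa',\omega}+\rho$, with $\rho\in\cH$ and
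\[
\|\rho\|_0\le C(A_n^2\delta+\delta^{11})\le C\lambda_{n+1}^8e^{-2^n}.
\]
For large $n$ this is less than $c_0A_n^{-2}$. We conclude by Lemma \ref{lemclean} for the pair $(\kappa',\xi)$. The time used is $k_n^{-2}+2^{-n}+2k_{n+1}^{-2}\le2^{1-n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propC}]
Start from $W_{\lambda_{n_0}\e_3,1}$, with $n_0$ large. For $n=n_0,n_0+1,\dots$, apply Lemma \ref{lemtilt} with $(k,\lambda)=(k_n,\lambda_n)$, and then Lemma \ref{lemraise}. In Lemma \ref{lemtilt} we take $j=0$ if $n=n_0$, and $j=1$ otherwise. By \eqref{kn}, the changes of $\omega$ add up to less than $1$ when $n_0$ is large. Hence $|\omega|\le2$ throughout, and the construction can be continued indefinitely.

Stage $n$ lasts at most $5\cdot2^{-n}$. So the stages end at times $t_n$ which increase to some $t_\infty<\tau$, if $n_0$ is large. During stage $n$,
\[
\|b\|_{C^r}\le C_r\bigl(2^{(2r+3)n-n^2}+2^{(2r+14)(n+1)^2}e^{-2^n}\bigr),
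\]
which tends to zero for every $r$. Therefore $b$, extended by zero for $t\ge t_\infty$, is a drift on $(0,\tau)$. It does not depend on $x_1$, and $\|b\|_{C^r}\le\eps$ if $n_0$ is large.

The solution $w$ is thus smooth on $[0,\tau]$. At time $t_n$ its spectrum is the single point $(0,k_{n+1},\lambda_{n+1})$. So each Fourier coefficient of $w(t_n)$ vanishes for large $n$, and $w(t_\infty)=0$ by continuity. Since $b$ is real, $\re w$ also solves \eqref{L}, and its initial value is $S_{\lambda_{n_0}}$.
\end{proof}

\begin{rmk}
One may also start with $\omega=0$. The formula for $g_1$ in Lemma \ref{lemM} then shows that the first components of $w$ and $b$ vanish at all times. Hence Theorem \ref{thm2} holds for the two-dimensional system in the variables $(x_2,x_3)$ with viscosity $\p_2^2$ as well, with the data $\pm\delta(\sin\lambda x_3,0)$.
\end{rmk}

\appendix
\section{Tool box on the linearized system}

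We record the standard estimates used above.

\begin{lem}\label{lemA}
Let $d\ge0$, and let $\beta$ be a smooth real divergence-free field on $[0,J]\times\T^3$. For smooth divergence-free $F_0$ and $G$, the problem
\[
\p_\sigma F-d\Dh F+L_\beta F=G,\qquad F(0)=F_0,
\]
has a unique smooth divergence-free solution. Its mean is constant if $G=0$. As $d\to0$, it converges in $C([0,J];H^s)$ for every $s$ to the solution with $d=0$.

Assume moreover that $\|\nabla^{j+1}\beta\|_{L^\infty}\le K\eta\mu^j$ for $0\le j\le s$, with $\mu\ge1$ and $0\le\eta\le1$. Then, for $\sigma\in[0,J]$,
\[
\|F(\sigma)\|_s\le(1+C\eta)\|F_0\|_s+C\eta\mu^s\|F_0\|_0+C\int_0^J\bigl(\|G\|_s+\mu^s\|G\|_0\bigr)d\sigma',
\]
where $C$ depends only on $s$, $K$ and $J$.
\end{lem}

\begin{proof}
Apply $\p^\alpha$ with $|\alpha|\le s$ and take the $L^2$ product with $\p^\alpha F$. The viscous term has a good sign, and $\beta\cdot\nabla$ is skew-symmetric. By the Leibniz rule,
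\[
\frac{d}{d\sigma}\|F\|_s\le C_s\sum_{j=0}^s\|\nabla^{j+1}\beta\|_{L^\infty}\|F\|_{s-j}+\|G\|_s .
\]
The same inequality holds for the Galerkin approximations. It gives existence, uniqueness and smoothness, with bounds in each $H^s$ that are uniform in $d$. The difference between the solutions with parameters $d$ and $0$ has a source of size $O(d)$ in each $H^s$, which gives the convergence. The mean is constant because $L_\beta F$ has zero mean.

For the last estimate we use $\mu^j\|F\|_{s-j}\le\|F\|_s+\mu^s\|F\|_0$ and apply Gronwall's lemma, first at the level $0$ and then at the level $s$.
\end{proof}

\end{document}
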